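\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\bH}{\mathbf H}
\newcommand{\Kb}{\overline K}
\newcommand{\cw}{\curlywedge}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[One-cycles at the characteristic]{The integral Tate conjecture for one-cycles at the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

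\begin{abstract}
Schoen showed that the Tate conjecture for divisors on surfaces implies the integral $\ell$-adic Tate conjecture for one-cycles over $\overline{\mathbb F}_p$ when $\ell\neq p$. We prove this implication for $\ell=p$, for every smooth projective variety whose Brauer group has finite $p$-torsion. As an application, we remove the restriction on the degree from a theorem of Colliot-Th\'el\`ene and Szamuely on zero-cycles over function fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraic closure of $\mathbb F_p$ and let $X$ be a smooth projective connected $k$-variety of dimension $d\geq 2$. A cohomology class on $X$ is a \emph{Tate class} if it is fixed by an open subgroup of the Galois group of a finite field of definition. Let (T) denote the Tate conjecture for divisors on all smooth projective surfaces over finite subfields of $k$. C.~Schoen \cite{Sch} deduced from (T) that, for $\ell\neq p$, every Tate class in $H^{2d-2}(X,\Z_\ell(d-1))$ comes from $CH_1(X)\otimes\Z_\ell$. In this paper we treat the prime $\ell=p$, using logarithmic de Rham--Witt cohomology. Our main result is the following. The case $p=2$ is allowed.

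\begin{theorem}\label{main}
Assume that $\Br(X)[p]$ is finite. Then every Tate class in $H^{2d-2}(X,\Z_p(d-1))$ is a finite sum of classes $g_*v$, where $g\colon Y\to X$ is a morphism from a smooth projective surface and $v\in H^2(Y,\Z_p(1))$ is a Tate class. If {\rm(T)} holds, then the image of
$$
CH_1(X)\otimes\Z_p\to H^{2d-2}(X,\Z_p(d-1))
$$
is the group of all Tate classes.
\end{theorem}

The hypothesis holds if $H^0(X,\Omega^2)=0$. It also holds if $H^2(X,W\cO)$ is finitely generated, for example if $X$ is ordinary. No lifting to characteristic zero is required.

\begin{corollary}\label{cor}
Assume {\rm(T)}.
\begin{enumerate}
\item[(a)] Every smooth complete intersection of dimension $\geq 3$ in $\mathbb P^n_k$ carries a one-cycle of degree $1$.
\item[(b)] Let $X\to B$ be a morphism onto a smooth projective curve whose generic fibre is a smooth complete intersection of dimension $\geq 3$ in a projective space. Suppose that, in each fibre, the multiplicities of the components have greatest common divisor $1$. Then the generic fibre has a zero-cycle of degree $1$.
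\end{enumerate}
\end{corollary}

Assertion (a) is false over uncountable fields, by examples of J.~Koll\'ar \cite{Ko}. J.-L.~Colliot-Th\'el\`ene and T.~Szamuely deduced (b) from Schoen's theorem for complete intersections of degree prime to $p$ whose fibres all have a component of multiplicity one \cite[Corollaire 1.2]{CS}. More recently, F.~Scavia and F.~Suzuki \cite{SS} obtained a form of Schoen's theorem over the finite field itself, for liftable varieties and almost all $\ell\neq p$. For rationally connected varieties, see \cite{TX}.

The passage from large monodromy to Tate classes in Section 5, including its parity argument, is due to Schoen. Three new difficulties arise at $p$. First, $H^2(Y,\Q_p(1))$ is only the slope one part of crystalline cohomology. We control its monodromy by M.~D'Addezio's parabolicity theorem \cite{DA2}. Secondly, $H^{2d-2}(X,\Z_p(d-1))$ may contain the points of a connected unipotent group, and all of these are Tate classes. Thirdly, flat duality identifies $H^2(Y,\Z_p(1))$ only with the dual of the group of \emph{components} of $H^2(Y,\mu_{p^\infty})$. A class from $X$ might fall into the identity component on an ample surface $Y$, so the surjectivity of the Gysin map is in doubt. The following unconditional theorem rules this out.

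\begin{theorem}\label{bertini}
Let $X$ be a smooth projective connected threefold over an algebraically closed field of characteristic $p$, with $\Br(X)[p]$ finite. Let $H$ be a sufficiently high power of an ample line bundle and let $m$ be a sufficiently large multiple of $p$. Then $\Br(Y)[p]$ is finite for a general member $Y$ of $|H^m|$.
\end{theorem}

For $X=\mathbb P^3$ this follows from L.~Illusie's theorem that general hypersurfaces are ordinary \cite{Il2}. Our proof uses the sheaves $B_n\Omega^1$, as in the study of K3 surfaces in \cite{GK}, and an infinitesimal cup product in the manner of \cite{CG}. It then degenerates $Y$ to a reducible divisor, a device familiar from \cite{MR}. We obtain a more precise statement (Proposition \ref{nori}), comparable to M.~Nori's connectivity theorem \cite{No}, which also resolves the second difficulty.

Section 2 recalls the duality theorems that we need. In Section 3 we solve a quadratic equation for exact $2$-forms on a generic surface, and in Section 4 we apply the solution to flat cohomology. Section 5 deals with monodromy. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 6.

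We do not treat varieties for which $\Br(X)[p]$ is infinite, such as supersingular abelian varieties. Nor do we prove the stronger statement in which the cycles are required to be defined over a given finite field.

\section{Preliminaries}

Let $X$ be a smooth projective connected variety of dimension $d$ over an algebraically closed field $\kappa$ of characteristic $p$. We write $Z\Omega^r$ and $B\Omega^r$ for the sheaves of closed and of locally exact forms, $C$ for the Cartier operator, and $B_n\Omega^r$ for the sheaf of forms on which $C^n$ is defined and zero. Set
$$
H^i(X,\Z/p^n(r))=H^{i-r}_{\text{\'et}}(X,W_n\Omega^r_{\log}),
$$
and let $H^i(X,\Z_p(r))$ be the inverse limit over $n$. For $r=1$ the former group is the flat cohomology group $H^i(X,\mu_{p^n})$.

We will use the following results of J.~S.~Milne \cite{Mi2}, \cite[\S\S1,3]{Mi3}; see also \cite[IV.3]{IR}. The group $H^i(X,\Z/p^n(r))$ is the group of points of a perfect algebraic group. Its group of components is dual to that of $H^{2d-i}(X,\Z/p^n(d-r))$, and its dimension equals that of $H^{2d+1-i}(X,\Z/p^n(d-r))$. The group $H^i(X,\Z_p(r))$ is an extension of a finitely generated $\Z_p$-module by the points of a connected unipotent group. For a variety over a finite field, the groups with indices $(i,r)$ and $(2d+1-i,d-r)$ are finite and dual to each other. Cycle classes and Gysin maps are as in \cite{Gr}. The Gysin maps are adjoint to the restriction maps.

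Put $Q_n=\Omega^1/B_n\Omega^1$ and $Q=\varinjlim Q_n$. The operator $F=C^{-1}$ gives exact sequences
\begin{equation}\label{Qn}
0\to Q_{n-1}\overset{F}\longrightarrow Q_n\overset{d}\longrightarrow B\Omega^2\to 0.
\end{equation}
Thus $D^i(X)=H^i(X,Q)$ is a left module over the twisted polynomial ring $\kappa[F]$, which is a principal ideal domain. We let $F$ act on $\kappa$ by $x\mapsto x^p$. The trace map on $H^d(X,\Omega^d)$ satisfies $\Tr(Cx)^p=\Tr(x)$, so it vanishes on the image of $H^d(X,B_n\Omega^d)$. Hence the product of forms defines a pairing
$$
\langle-,-\rangle\colon H^{2d-2}(X,\Z/p(d-1))\times D^1(X)\to\kappa.
$$

\begin{lemma}\label{dual}
The $\kappa[F]$-modules $D^i(X)$ are finitely generated. Further:
\begin{enumerate}
\item[(a)] The map $H^2(X,\mu_p)\to D^1(X)^{F=1}$ is surjective. The groups $H^2(X,\mu_p)$ and $\Br(X)[p]$ are finite if and only if $\dim_\kappa D^0(X)<\infty$.
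\item[(b)] The pairing induces an isomorphism
$$
H^{2d-2}(X,\Z/p(d-1))\simeq\Hom_{\kappa[F]}(D^1(X),\kappa).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
The map $z\mapsto 1\otimes z-F\otimes Cz$ defines an exact sequence
\begin{equation}\label{res}
0\to\kappa[F]\otimes_\kappa Z\Omega^1\to\kappa[F]\otimes_\kappa\Omega^1\to Q\to 0.
\end{equation}
Indeed, $1\otimes\Omega^1$ maps onto the cokernel, and $1\otimes z$ lies in the image exactly when some iterate $C^nz$ is defined and zero. This proves finite generation. So each $D^i(X)$ is the sum of a free module and a module of finite dimension over $\kappa$.

On a nonzero free module, $1-F$ is injective with infinite cokernel. On a finite-dimensional module it is surjective with finite kernel. Now (a) follows from the exact sequence of \'etale sheaves $0\to\Omega^1_{\log}\to Q\overset{1-F}\longrightarrow Q\to 0$ and the finiteness of ${\rm Pic}(X)/p$.

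Assertion (b) is a form of Milne's duality theorem. The module $\kappa$ is divisible, hence injective. Apply $\Hom_{\kappa[F]}(-,\kappa)$ to the cohomology sequence of \eqref{res}. Serre duality pairs $\Omega^1$ with $\Omega^{d-1}$ and $Z\Omega^1$ with $\Omega^{d-1}/B\Omega^{d-1}$ \cite[\S1]{Mi2}. The five-lemma then identifies the resulting sequence with the cohomology sequence of
$$
0\to\Omega^{d-1}_{\log}\to\Omega^{d-1}\overset{1-C^{-1}}\longrightarrow\Omega^{d-1}/B\Omega^{d-1}\to 0.
$$
\end{proof}

The next lemma is known; cf.\ \cite{CZ}.

\begin{lemma}\label{lef}
Let $X$ be smooth and projective of dimension $e+1\geq 3$ over a perfect field, and let $Y$ be a smooth divisor in a sufficiently high power $L$ of an ample line bundle. Then $H^j(X,\Omega^1)\to H^j(Y,\Omega^1)$ is bijective for $j<e-1$ and injective for $j=e-1$. Further, $H^i(X,\mu_{p^n})\to H^i(Y,\mu_{p^n})$ is bijective for $i<e$ and injective for $i=e$.
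\end{lemma}
\begin{proof}
We only need that $L^{-1}$, $L^{-2}$ and $\Omega^1\otimes L^{-1}$ have no cohomology in degrees $\leq e$. The relative cohomology of $(X,Y)$ then vanishes in degrees $\leq e$ for $\cO$, and in degrees $\leq e-1$ for $\Omega^1$. It therefore vanishes in degrees $\leq e-1$ for $B\Omega^1=\cO/\cO^p$, for $Z\Omega^1$, and for $\Omega^1_{\log}={\rm Ker}(1-C\colon Z\Omega^1\to\Omega^1)$. Induction on $n$ completes the proof.
\end{proof}

Let $f$ be a nonzero function and $\alpha$ a $3$-form on a smooth connected affine threefold. We call the class of $\alpha$ modulo $f$ \emph{exact} if $C(\alpha/f)$ is regular, that is, if $f$ divides $C(f^{p-1}\alpha)$. Over an imperfect field this is tested on the perfect closure. The operator $C$ commutes with residues. So, when $f=0$ is smooth, the condition says that the residue of $\alpha/f$ is an exact $2$-form. By Gauss's lemma, the condition is preserved by reduction modulo the maximal ideal of a valuation ring of scalars, provided that $f$ does not reduce to zero.

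\begin{lemma}\label{exact}
Let $X$ be a threefold and let $H$ be a line bundle whose sections generate the $2p$-jets at every point. Let $\chi$ be a $2$-form on an affine open subset of $X$. If $\chi$ is exact on the general member of $|H|$, then $\chi$ is exact.
\end{lemma}
\begin{proof}
Let $\Sigma$ be a germ of smooth surface with coordinates $u,v$. The value of $C(\chi|_\Sigma)$ at the origin is the $p$-th root of the coefficient of $(uv)^{p-1}du\wedge dv$. It depends only on the $2p$-jet of $\Sigma$, so by density it vanishes for every germ. In coordinates $u,v,w$ on $X$, take $\Sigma$ to be $w=t(uv)^{p-1}$. The coefficient is then a polynomial in $t$ whose linear coefficient is the value of $d\chi$ at the origin. Thus $d\chi=0$. Now $C\chi$ is defined and vanishes on every germ, whence $C\chi=0$.
\end{proof}

\section{Squares of exact two-forms on a generic surface}

In this section and the next, $k$ is any algebraically closed field of characteristic $p$ and $X$ is a smooth projective connected threefold over $k$. Put $N=\Omega^3_X$, $\cF=\Omega^2_X$ and $\cG=\bigwedge^2\cF$. We write $\cw$ for the product $\cF\times\cF\to\cG$, to distinguish it from the product of forms. Fix a very ample line bundle $H$ with the following properties.
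\begin{enumerate}
\item[(i)] The sections of $H$ generate all $2p$-jets, and $H\otimes N^{-1}$ is ample.
\item[(ii)] For $a\geq 1$, we have $H^j(X,H^a)=0$ if $j\geq 1$, and $H^j(X,\cE\otimes H^{-a})=0$ if $j\leq 2$ and $\cE$ is one of $\cO,\Omega^1,\cF,\cG$.
\end{enumerate}
Every sufficiently high power of an ample line bundle will do.

Cochains refer to a fixed finite cover of $X$ by affine open sets $U,V,\dots$ which trivialize $H$, and $\partial$ is the \v Cech differential. Let $\cC$ be a complement to the coboundaries in the space of $1$-cocycles of $B\Omega^2_X$. Consider the $1$-cochains $\eta$ of $\cG$ such that $\partial\eta$ is a linear combination of cup products $\phi\cw\phi'$ with $\phi,\phi'\in\cC$. Let $\cC'$ be a complement to the coboundaries in this space. Both $\cC$ and $\cC'$ have finite dimension over $k$. We extend their scalars without changing the notation.

Let $f$ be a section of $H^m$ over an extension of $k$, let $Y$ be its divisor and put $M=(N\otimes H^m)|_Y$. Define
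\begin{align*}
\rho=\rho_f&\colon\cF|_Y\to M, & \rho(a)&=a\wedge df,\\
\sigma=\sigma_f&\colon\cG|_Y\to\cF\otimes M, & \sigma(a\cw b)&=a\otimes\rho b-b\otimes\rho a.
\end{align*}
We also write $\rho$ for the induced map $\cF\otimes M\to M^2$. If $Y$ is smooth, then $M=\Omega^2_Y$ and $\rho$ is the restriction of forms. In this case $\cK={\rm Ker}\,\rho$ is $\Omega^1_Y\otimes H^{-m}$, and there is an exact sequence
\begin{equation}\label{kos}
0\to\textstyle\bigwedge^2\cK\to\cG|_Y\overset{\sigma}\longrightarrow\cK\otimes M\to 0,\qquad \bigwedge^2\cK=(N\otimes H^{-m})|_Y.
\end{equation}

A \emph{square} on $Y$ consists of $\phi\in\cC$, $\eta\in\cC'$ and $0$-cochains $\omega$ of $M$ and $\delta$ of $\cF\otimes M$ such that
\begin{equation}\label{lin}
\omega_V-\omega_U=\rho\phi_{UV},\qquad \text{each $\omega_U$ is exact},
\end{equation}
\begin{equation}\label{quad}
\partial\eta=\phi\cw\phi,\quad \delta_V-\delta_U=\phi_{UV}\otimes(\omega_U+\omega_V)+\sigma\eta_{UV},\quad \rho\delta_U=\omega_U^2.
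\end{equation}
We call $(\phi,\eta)$ the \emph{twist} of the square. When the twist is zero, a square is simply an exact $2$-form $\omega$ on $Y$ together with a lifting of $\omega^2$ to $\cF\otimes M$. A square is \emph{trivial} if $\phi=0$ and $\omega=\rho\chi$ for some $\chi\in H^0(X,B\Omega^2)$.

The above equations are preserved by the following operations.
\begin{enumerate}
\item[1.] Multiply $(\phi,\omega)$ by a scalar $c$ and $(\eta,\delta)$ by $c^2$.
\item[2.] Add $(\partial\zeta,\sigma\zeta)$ to $(\eta,\delta)$, where $\zeta$ is a $0$-cochain of $\cG$.
\item[3.] Add $(\rho\chi,\ 2\chi\cw\phi,\ \chi\otimes(2\omega+\rho\chi))$ to $(\omega,\eta,\delta)$, where $\chi\in H^0(X,B\Omega^2)$.
\end{enumerate}
After the third operation, the second one brings $\eta$ back into $\cC'$.

Let $(a,\delta)$ and $(a',\delta')$ be squares with the same twist on distinct smooth members $h=0$ and $h'=0$ of $|H|$. We call them \emph{compatible} if
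\begin{equation}\label{comp}
2a_Ua'_U=\rho_h\delta'_U+\rho_{h'}\delta_U
\end{equation}
at every point of $U$ lying on both surfaces, for every $U$.

In the next two lemmas, $h_1,\dots,h_m$ are sections of $H$ whose coordinates are algebraically independent over $k$, and $S_i$ is the surface $h_i=0$. We are given pairwise compatible squares $(a_i,\delta_i)$ on the $S_i$, with twist $(\phi,\eta)$, over some field containing these coordinates. We write $\rho_i$ and $\sigma_i$ for $\rho_{h_i}$ and $\sigma_{h_i}$.

\begin{lemma}\label{zero}
If $\phi=0$ and all $a_i$ are zero, then $\eta=0$ and there exists $\zeta\in H^0(X,\cG)$ such that $\delta_i=\sigma_i\zeta$ for all $i$.
\end{lemma}
\begin{proof}
Here $\eta$ is a cocycle, $\delta_i$ takes values in $\cK\otimes M$ and $\partial\delta_i=\sigma_i\eta$. The group $H^1(S_i,N\otimes H^{-1})$ is dual to $H^1(S_i,H^2)=0$. By \eqref{kos} and (ii), the map $H^j(X,\cG)\to H^j(S_i,\cK\otimes M)$ is therefore injective for $j=1$ and surjective for $j=0$. So $\eta=0$ and $\delta_i=\sigma_i\zeta_i$ with $\zeta_i\in H^0(X,\cG)$.

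On the curve $\Gamma=S_i\cap S_j$ we have $\rho_i\sigma_j=-\rho_j\sigma_i$. Hence \eqref{comp} says that $(\zeta_i-\zeta_j)|_\Gamma$ lies in the kernel of $\rho_i\sigma_j$. This kernel is the direct sum of the kernels of $\sigma_i$ and $\sigma_j$, which have negative degree by (i). Finally, $H^0(X,\cG)$ injects into $H^0(\Gamma,\cG)$ by (ii). Thus $\zeta_i=\zeta_j$.
\end{proof}

\begin{lemma}\label{glue}
There exists $m_0$, depending only on $X$, $H$ and the choices made above, with the following property. If $m\geq m_0$, then $\phi=0$ and there exists $\chi\in H^0(X,B\Omega^2)$ such that $a_i=\rho_i\chi$ for all $i$.
\end{lemma}
\begin{proof}
Suppose that the conclusion fails for arbitrarily large $m$. By (ii), a global $2$-form on $X$ is determined by its restriction to one $S_i$. So the conclusion already fails for a pair of indices, which we may take to be $1,2$. This means that one of finitely many linear forms in $(\phi,a_1,a_2)$ is nonzero, and we may assume that it is always the same one. The twist and each $(a_i,\delta_i)$ range over finite-dimensional spaces, and all our conditions are polynomial. We thus have a countable system of polynomial equations, every finite part of which has a solution in some field. Hence the whole system has a solution in some algebraically closed field $\kappa$. It therefore suffices to prove the conclusion for an \emph{infinite} sequence $e_i=(h_i,a_i,\delta_i)$ over $\kappa$.

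The triples $(h,a,\delta)$, where $h\in H^0(X_\kappa,H)$ has smooth divisor and $(a,\delta)$ is a square with the given twist, are the points of a $\kappa$-scheme of finite type. Let $W$ be minimal among the closures of infinite subsets of $\{e_i\}$. Then $W$ is irreducible. It dominates $H^0(X_\kappa,H)$, because a hypersurface is defined over a finitely generated field and so contains only finitely many $h_i$.

Fix a triple $e$. The intersections of its surface with the other surfaces of $W$ form a flat family of curves. Consequently, if \eqref{comp} holds for $e$ and a dense subset of $W$, then it holds for $e$ and every member of $W$ with a different surface. Apply this first to $e=e_j$ and then to $e\in W$. We find that any two members of $W'=W\cup\{e_1,e_2,\dots\}$ with distinct surfaces are compatible.

Take finitely many members of $W'$, indexed by $l$, whose surfaces are distinct and pass through a point $x\in U$. By \eqref{quad} and \eqref{comp}, for all scalars $\lambda_l$ we have, at $x$,
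$$
\Big(\sum_l\lambda_la_{l,U}\Big)^2=\Big(\sum_l\lambda_l\rho_l\Big)\Big(\sum_l\lambda_l\delta_{l,U}\Big).
$$
Thus every linear relation between the functionals $\rho_l(x)$ on $\cF_x$ also holds between the values $a_{l,U}(x)$. For $x$ outside a finite set, the general section of $H$ vanishing at $x$ lies in the image of $W$. For such $x$, the functionals $\rho(x)$ of the members of $W$ through $x$ are dense in the space of all functionals. We conclude that there is a unique $\chi_U(x)\in\cF_x$ such that
\begin{equation}\label{pt}
a_U(x)=\rho\,\chi_U(x)\quad\text{for every member of $W'$ through $x$.}
\end{equation}

We claim that $\chi_U$ is a regular form. Four general sections $s_0,\dots,s_3$ of $H$ give \'etale coordinates $u_l=s_l/s_0$ on a dense open set. Write
$$
\chi_U=c_1\,du_2\wedge du_3+c_2\,du_3\wedge du_1+c_3\,du_1\wedge du_2.
$$
The graph of $\chi_U$ is constructible. So there is a least power $q$ of $p$ such that all $c_l^q$ agree with rational functions on a dense open set. By \eqref{pt}, $\sum t_lc_l$ is rational on the general surface $t_0+\sum t_lu_l=0$. If $q>1$, it follows that
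$$
\Big(\sum_l t_l^q\,d(c_l^q)\Big)\wedge\Big(\sum_l t_l\,du_l\Big)=0
$$
identically in $t_1,t_2,t_3$. The monomials $t_l^qt_{l'}$ are distinct, so every $d(c_l^q)$ vanishes. This contradicts the minimality of $q$. Hence $\chi_U$ agrees generically with a rational form. A pole of this form along a divisor of $U$ would survive restriction to a general member of $|H|$, which \eqref{pt} forbids. So the form is regular on $U$. It satisfies \eqref{pt} for general members of $W$, hence for all members of $W$. It therefore agrees with $\chi_U$ wherever the latter is defined, and the claim is proved.

Now $a_{i,U}=\rho_i\chi_U$ for all $i$, and $\chi_V-\chi_U=\phi_{UV}$ by \eqref{lin}. By Lemma \ref{exact}, each $\chi_U$ is exact. Since $\cC$ contains no nonzero coboundary, $\phi=0$ and the $\chi_U$ glue.
\end{proof}

\begin{proposition}\label{square}
Let $m\geq\max(m_0,7)$ and let $K$ be the function field of the affine space $H^0(X,H^m)$. Then every square over $K$ on the generic member of $|H^m|$ is trivial.
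\end{proposition}
\begin{proof}
Take sections $h_1,\dots,h_m$ of $H$, $g_1$ of $H^3$, $g_2$ of $H^{m-6}$ and $g_3$ of $H^m$, with algebraically independent coordinates in an algebraically closed field $\kappa$. Put $R=\kappa[[\varepsilon]]$ and
$$
f_0=h_1\cdots h_m,\qquad g=g_1^2g_2,\qquad f=f_0+\varepsilon g+\varepsilon^2g_3.
$$
The coordinates of $f$ define an embedding of $K$ in $\kappa((\varepsilon))$. So it suffices to derive a contradiction from a nontrivial square on $f=0$ over $\kappa((\varepsilon))$. A bar will denote reduction modulo $\varepsilon$.

The solutions $(\phi,\omega)$ of \eqref{lin} form a finite-dimensional space, in which the integral ones form a lattice. By operations 1 and 3, we may assume that $(\phi,\omega)$ is integral and that
\begin{equation}\label{prim}
(\bar\phi,\bar\omega)\neq(0,\rho_{f_0}\chi)\quad\text{for all }\chi\in H^0(X_\kappa,B\Omega^2).
\end{equation}
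Let $r\geq 0$ be the least integer for which there exist integral $\eta\in\cC'\otimes R$ and $\delta$ such that $(\phi,\varepsilon^{-r}\eta,\omega,\varepsilon^{-r}\delta)$ is a square. In particular $\rho_f\delta_U=\varepsilon^r\omega_U^2$. Let $\theta_j$ be $1$ if $r=j$ and $0$ otherwise.

Fix $i\neq j$, and put $\Gamma=S_i\cap S_j$ and $u=f_0/h_ih_j$. The zeros of $u$ on $\Gamma$ are the triple points. Near any other point of $\Gamma$ choose coordinates $x=uh_i$, $y=h_j$ and $z$, so that $f_0=xy$. Write
$$
\delta_U=A_1\,dy\wedge dz+A_2\,dz\wedge dx+A_3\,dx\wedge dy.
$$
After lifting $\omega_U$ and the $A_l$ to $X_R$, we have an identity
$$
\varepsilon^r\omega_U^2=A_1f_x+A_2f_y+A_3f_z+Ef
$$
with $E$ integral. Its reduction is
\begin{equation}\label{o0}
\theta_0\,\bar\omega_U^2=\bar A_1y+\bar A_2x+\bar Exy.
\end{equation}
Setting $x=0$ or $y=0$, we see that $\theta_0\bar\omega_U$, $\bar A_1$ and $\bar A_2$ vanish on $\Gamma$. The coefficient of $\varepsilon$, restricted to $\Gamma$, is therefore
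\begin{equation}\label{o1}
\theta_1\,\bar\omega_U^2=\bar A_3\,g_z+\bar Eg\qquad\text{on }\Gamma.
\end{equation}

Since $df_0$ vanishes on $\Gamma$, the $\bar\omega_U$ glue to a section of $N\otimes H^m$ on $\Gamma$. This section vanishes at the triple points. Indeed, in coordinates with $f_0=xyz$, the form $C((xyz)^{p-1}\bar\omega_U)$ is divisible by $xyz$, and its value at the origin is $\bar\omega_U(0)^{1/p}$. If $r=1$, then \eqref{o1} shows that the section also vanishes at the zeros of $g_1$. It then has $(m+1)\deg(H|_\Gamma)$ distinct zeros, so it is zero by (i). Thus the left side of \eqref{o1} vanishes for every $r$.

Likewise, the $\bar\delta_U$ glue on $\Gamma$, and there they are multiples of $dh_i\wedge dh_j$. They define a section of $N\otimes H^{m-2}$ on $\Gamma$. At a triple point the value of $\bar\delta_U$ lies in three independent lines, so it is zero. By \eqref{o1}, the section also vanishes at the zeros of $g_2$, where $g_z\neq 0$. By (i) again, it is zero. Now \eqref{o1} gives $\bar E|_\Gamma=0$.

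Thus $\theta_0\bar\omega$ and $\bar\delta$ vanish on all the double curves. On $S_i$ we may write
$$
\theta_0\bar\omega=(f_0/h_i)\,a_i,\qquad\bar\delta=(f_0/h_i)\,\delta_i.
$$
Since $\rho_{f_0}=(f_0/h_i)\rho_i$ on $S_i$, each $(a_i,\delta_i)$ is a square with twist $(\theta_0\bar\phi,\bar\eta)$. The coefficient of $xy$ in \eqref{o0} reads
$$
2u\,a_ia_j=u\,\rho_i\delta_j+u\,\rho_j\delta_i\qquad\text{on }\Gamma.
$$
So these squares are compatible.

If $r=0$, Lemma \ref{glue} contradicts \eqref{prim}. If $r>0$, Lemma \ref{zero} gives $\bar\eta=0$ and $\bar\delta=\sigma_{f_0}\zeta$ for some $\zeta\in H^0(X_\kappa,\cG)$. Then $(\eta,\delta-\sigma_f\zeta)$ is divisible by $\varepsilon$, which contradicts the minimality of $r$.
\end{proof}

\section{Flat cohomology of a generic surface}

Let $L=H^m$, where $m$ is a multiple of $p$. We take $m$ so large that Lemma \ref{lef} and Proposition \ref{square} apply and that $H^0(X,L)^{\otimes 2}\to H^0(X,L^2)$ is surjective. Let $f$ be the generic section of $L$, defined over $K$, and let $Y$ be its divisor over an algebraic closure $\Kb$.

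Call a class in $H^1(X_{\Kb},Q_n)$ \emph{admissible} if it is the sum of a class from $H^1(X,Q_n)$ and a class from $H^1(X_{\Kb},\Omega^1)$. We use the same term for $Q$ in place of $Q_n$.

\begin{lemma}\label{symbol}
Let $n\geq 1$. Let $\gamma$ be a $1$-cocycle of $Q_n$ on $X_{\Kb}$ with admissible class, and let $\psi$ be a $0$-cochain of $Q_n$ on $Y$ with $\gamma|_Y=\partial\psi$. Then there exists a $0$-cochain $\chi$ of $B\Omega^2$ on $X_{\Kb}$ such that $d\gamma=\partial\chi$ and $d\psi=\chi|_Y$.
\end{lemma}
\begin{proof}
We may assume that $\gamma=\gamma_0+\gamma'$, where $\gamma_0$ is a cocycle defined over $k$ and $\gamma'$ is a cocycle of $\Omega^1$. The assertion is linear in $(\gamma,\psi)$. Expanding in a $K$-basis of $\Kb$ which contains $1$, we may assume that $\gamma'$ and $\psi$ are defined over $K$. We work over $K$ from now on.

Lift each $\psi_U$ to a $1$-form $\widetilde\psi_U$ on $U_K$, and put
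$$
\widetilde\omega=d\widetilde\psi,\qquad\phi=d\gamma,\qquad t=\phi-\partial\widetilde\omega.
$$
On $Y$, the cocycle $t$ takes values in $\cK=\Omega^1_Y\otimes L^{-1}$. Write $t=\tau\wedge df$ there. We first show that $\tau\cup\tau=0$ in $H^2(Y,\Omega^2_Y\otimes L^{-2})$.

For $\xi\in H^0(X_K,L)$, let $\nabla_\xi$ be the $k$-derivation of $K$ with $\nabla_\xi f=\xi$. Since $Y$ is smooth, there are vector fields $w_U$ on $U_K$ with $w_U(f)\equiv-\xi$ modulo $f$. The derivation $\nabla_\xi+w_V$ preserves the ideal of $Y$. Its Lie derivative therefore preserves the kernel of the restriction of $Q_n$ to $Y$, and it acts on $Q_n$ as $\nabla_\xi+i_{w_V}d$. Apply it to $\gamma_{UV}-\widetilde\psi_V+\widetilde\psi_U$. Since $i_{w_V}t_{UV}$ restricts to $\xi\tau_{UV}$ and $\nabla_\xi\gamma_0=0$, we find that the class
$$
\xi\tau+(\nabla_\xi\gamma')|_Y\in H^1(Y,\Omega^1)
$$
comes from $H^1(Y,B_n\Omega^1)$. The product of two such classes comes from $H^2(Y,B_n\Omega^2)$, so it has trace zero.

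Let $\beta,\beta'\in H^1(X_K,\Omega^1)$. Up to sign, $\xi\tau\cup\beta|_Y$ is the restriction of $\xi\phi\cup\beta\in H^2(X_K,N\otimes L)$, and this group is zero. The trace of $(\beta\cup\beta')|_Y$ is that of $\beta\cup\beta'\cup c_1(L)$, which is zero because $p$ divides $m$. Therefore $\Tr(\xi\xi'\,\tau\cup\tau)=0$ for all $\xi,\xi'$. The products $\xi\xi'$ span $H^0(Y,L^2)$, so Serre duality gives $\tau\cup\tau=0$.

Equivalently, $t\cw t=\partial s$ on $Y$ for some $1$-cochain $s$ of $\bigwedge^2\cK$. Subtract a suitable $0$-cochain of $B\Omega^2$ from $\widetilde\omega$, and its coboundary from $\phi$. This does not change $t$, and we may now assume that $\phi\in\cC$. On $Y$, put
$$
\omega_U=\rho\widetilde\omega_U,\qquad\delta_U=\widetilde\omega_U\otimes\omega_U,
$$
$$
\eta_{UV}=\widetilde\omega_U\cw\widetilde\omega_V-t_{UV}\cw(\widetilde\omega_U+\widetilde\omega_V)+s_{UV}.
$$
Then $\sigma\eta_{UV}=\delta_V-\delta_U-\phi_{UV}\otimes(\omega_U+\omega_V)$ and
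$$
\partial\eta=\partial\widetilde\omega\cw\partial\widetilde\omega+\partial\widetilde\omega\cw t+t\cw\partial\widetilde\omega+t\cw t=\phi\cw\phi.
$$
Since $H^2(X,\cG\otimes L^{-1})=0$, we can lift $\eta$ to a cochain on $X_K$ which satisfies the last equation. Operation 2 moves it into $\cC'$. We have obtained a square on $Y$. By Proposition \ref{square} it is trivial, which is the assertion of the lemma.
\end{proof}

\begin{proposition}\label{nori}
The map $D^0(X_{\Kb})\to D^0(Y)$ is surjective. The map $D^1(X_{\Kb})\to D^1(Y)$ is injective on admissible classes.
\end{proposition}
\begin{proof}
Let $(\gamma,\psi)$ be as in Lemma \ref{symbol}, now with $n\geq 0$. It suffices to find a $0$-cochain $\alpha$ of $Q_n$ on $X_{\Kb}$ with $\gamma=\partial\alpha$ and $\psi=\alpha|_Y$. For $n=0$ this is Lemma \ref{lef}. We proceed by induction on $n$.

Lift the cochain $\chi$ of Lemma \ref{symbol} to $Q_n$ and subtract it. We may thus assume that $d\gamma=0$ and $d\psi=0$. By \eqref{Qn}, we have $\gamma=F\gamma_1$ and $\psi=F\psi_1$, where $\gamma_1$ is a cocycle of $Q_{n-1}$ and $\gamma_1|_Y=\partial\psi_1$. It remains to check that the class of $\gamma_1$ is admissible.

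Write $[\gamma]=a+b$ with $a\in H^1(X,Q_n)$ and $b\in H^1(X_{\Kb},\Omega^1)$. The class $da=-db$ in $H^1(X_{\Kb},B\Omega^2)$ is defined over $k$, so it lies in $dH^1(X,\Omega^1)$. We may therefore arrange that $da=db=0$. Then $a=Fa_1$ with $a_1\in H^1(X,Q_{n-1})$. Further, $b$ comes from some $z\in H^1(X_{\Kb},Z\Omega^1)$, and its image in $H^1(X_{\Kb},Q_n)$ is $F(Cz)$. So $[\gamma_1]-a_1-Cz$ lies in the image of the connecting map of \eqref{Qn}. This map factors as
$$
H^0(B\Omega^2)\to H^1(Z\Omega^1)\overset{C}\longrightarrow H^1(\Omega^1)\to H^1(Q_{n-1}),
$$
so $[\gamma_1]$ is admissible.
\end{proof}

The following corollary contains Theorem \ref{bertini}. We write $Y_t$ for the divisor of a section $t$ of $L$.

\begin{corollary}\label{lisse}
Assume that $\Br(X)[p]$ is finite. Then there exists a dense open subset $T$ of $H^0(X,L)$ such that, for all $i$ and $n$, the groups $H^i(Y_t,\mu_{p^n})$ are the geometric stalks of a finite locally constant \'etale sheaf on $T$.
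\end{corollary}
\begin{proof}
By Proposition \ref{nori} and Lemma \ref{dual}(a), $H^2(Y,\mu_p)$ is finite. By duality, all $H^i(Y,\mu_p)$ are finite. Let $\pi$ be the family of surfaces over the perfection of an open set $T$. For $T$ small, the sheaves $R^j\pi_*Z\Omega^1$ and $R^j\pi_*\Omega^1$ are locally free and commute with base change. The map $1-C$ between the corresponding perfect vector groups is an isogeny on the generic fibre. So it is finite, \'etale and surjective after shrinking $T$. Hence the sheaves $R^j\pi_*\Omega^1_{\log}$ are finite and locally constant, and their stalks are the cohomology groups of the geometric fibres. The same follows for $W_n\Omega^1_{\log}=\mathbb G_m/p^n$ by induction on $n$.
\end{proof}

\section{Monodromy and Tate classes}

We return to $k=\overline{\mathbb F}_p$. Let $X$ be a threefold such that $\Br(X)[p]$ is finite and $b_2(X)$ is odd. We keep the notation of Section 4, taking $m$ large and divisible by $2p$. We descend $X$, $H$ and $T$ to a finite field, and $\pi_1(T)$ denotes the arithmetic fundamental group. Put
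$$
V=H^2(Y,\Z_p(1)),\qquad\Lambda=\Hom(H^2(X,\mu_{p^\infty}),\Q_p/\Z_p).
$$
These are finitely generated $\Z_p$-modules with an action of $\pi_1(T)$. Since the groups $H^2(Y,\mu_{p^n})$ are finite, $V$ is dual to $H^2(Y,\mu_{p^\infty})$. By Lemma \ref{lef}, the dual $V\to\Lambda$ of the restriction map is therefore \emph{surjective}. Let $V_0$ be its kernel.

The space $V_\Q=V\otimes\Q_p$ is the part of crystalline cohomology on which Frobenius acts by $p$ \cite[II.5]{Il1}. The hard Lefschetz theorem \cite{KM} gives an orthogonal decomposition into nondegenerate subspaces
$$
V_\Q=H^2(X,\Q_p(1))\oplus V_{0,\Q}.
$$

\begin{lemma}\label{mono}
The dimension $r$ of $V_{0,\Q}$ is odd, and the geometric fundamental group of $T$ has open image in ${\rm O}(V_{0,\Q})$.
\end{lemma}
\begin{proof}
By Noether's formula, $b_2(Y)\equiv c_1(Y)^2\equiv 0$ modulo $2$, since $m$ is even. So the vanishing cohomology has odd rank $b=b_2(Y)-b_2(X)$. For $m$ large, its geometric $\ell$-adic monodromy group is Zariski dense in ${\rm O}(b)$, in every characteristic. See \cite[4.4]{De} and \cite[\S2.2]{Ka}.

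Let $\cE$ be the vanishing summand of the relative crystalline $H^2$. It is an overconvergent $F$-isocrystal \cite{Am}, \cite{Ke}, with the same Frobenius polynomials as the $\ell$-adic sheaf \cite{KM}. In a pure compatible system, the neutral component of the geometric monodromy group is independent of the place, including the places above $p$ \cite{DA1}. So the overconvergent monodromy group of $\cE$ contains ${\rm SO}(b)$.

Shrink $T$ so that $\cE$ has a slope filtration. By \cite[Theorem 1.1.1]{DA2}, the convergent monodromy group of $\cE$ is the stabilizer of this filtration in the overconvergent group. The filtration is self-dual, and its graded piece of slope $1$ has rank $r$. Hence $r\equiv b$ modulo $2$, and the monodromy group of this piece contains ${\rm SO}(r)$.

If $r=1$ there is nothing more to prove, so let $r\geq 3$. The Tate twist of the graded piece is unit-root, and so it corresponds to a $p$-adic representation of $\pi_1(T)$. By \cite{Cr}, its monodromy group is the Zariski closure of the image of the geometric fundamental group, up to extension of scalars. The representation is thus irreducible. It has the same Frobenius polynomials as $V_{0,\Q}$, so it is isomorphic to $V_{0,\Q}$ by Chebotarev's theorem. The Lie algebra of the geometric image has algebraic hull $\mathfrak{so}(r)$. It therefore contains $[\mathfrak{so}(r),\mathfrak{so}(r)]=\mathfrak{so}(r)$.
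\end{proof}

Let $T_1\to T_k$ be a connected finite \'etale cover whose fundamental group acts trivially on $V/pV_0$. For $v\in V$ and $t\in T_1(k)$, the coset $v+pV_0$ is then a well-defined subset of $H^2(Y_t,\Z_p(1))$. We call $t$ \emph{good for} $v$ if this subset contains a Tate class.

\begin{proposition}\label{good}
Let $v\in V$ be an element whose image in $\Lambda$ is a Tate class. Then there exist a finite field $k_1$ and $c>0$ such that, for every sufficiently large finite extension $k'$ of $k_1$, at least $c\,|k'|^{\dim T}$ points of $T_1(k')$ are good for $v$.
\end{proposition}
\begin{proof}
(Cf.\ \cite{Sch} and \cite[\S\S4--5]{CS}.) Write $v=v_1+v_2$ with $v_1\in H^2(X,\Q_p(1))$ and $v_2\in V_{0,\Q}$. Then $v_1$ is a Tate class. Choose a field of definition $k_1$ of $T_1$ whose Galois group fixes $v_1$. By Lemma \ref{mono}, we may enlarge $k_1$ so that the arithmetic and geometric fundamental groups of $T_1$ have the same image $G$ in ${\rm O}(V_{0,\Q})$. This image is open.

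The image $\mathcal U$ of $v_2+pV_0$ in $V_{0,\Q}$ is open and stable under $G$. Choose an anisotropic vector $w\in\mathcal U$. Since $w^\perp$ has even dimension, some $g\in G\cap{\rm SO}(w^\perp)$ has fixed space exactly $\Q_pw$. Every element of ${\rm SO}(V_{0,\Q})$ has a nonzero fixed vector, since $r$ is odd. So every element of $G$ near $g$ fixes a line near $\Q_pw$, and hence fixes a vector of $\mathcal U$.

By Chebotarev's theorem, a proportion of the points of $T_1(k')$ bounded away from zero have a Frobenius element conjugate to such an element. At these points, an element of $v+pV_0$ is fixed by Frobenius modulo the finite group $V_{\rm tors}$. It is therefore a Tate class.
\end{proof}

\section{One-cycles}

We keep the assumptions of Section 5 until the proof of Theorem \ref{main}. Put $\bH=H^4(X,\Z_p(2))$. By duality there is an exact sequence
$$
0\to\mathbf U\to\bH\to\Lambda\to 0,
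$$
where $\mathbf U$ is the group of $k$-points of a connected unipotent group. Let $A\subset\bH$ be the subgroup generated by the Gysin images of Tate classes on smooth surfaces in $X$. It is a $\Z_p$-submodule, stable under the Galois group.

Let $\gamma_1,\dots,\gamma_s$ be a basis of a free complement to the torsion in the $k[F]$-module $D^1(X)$. Define
$$
\ev\colon\bH/p\to k^s,\qquad x\mapsto(\langle x,\gamma_l\rangle)_l.
$$
By Lemma \ref{dual}(b), this map has finite kernel. For $v\in V_0$ and $t\in T_1(k)$, let
$$
\varphi_v(t)=(\langle v,\gamma_l|_{Y_t}\rangle)_l\in k^s.
$$
This is the value of $\ev$ on the Gysin image of $v\in H^2(Y_t,\Z_p(1))$. It depends only on the class of $v$ in the finite group $V_0/p$. Since the pairing can be formed in the family, $\varphi_v$ is a morphism from the perfection of $T_1$ to $\mathbb G_a^s$.

\begin{lemma}\label{move}
There is no nonzero additive polynomial $\lambda\colon\mathbb G_a^s\to\mathbb G_a$ such that $\lambda\circ\varphi_v$ is constant for all $v\in V_0$.
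\end{lemma}
\begin{proof}
Suppose that there is one. Composing it with an additive polynomial in one variable, we may assume that all the constants are zero. Write $\lambda=\sum P_l(F)x_l$ and put $\gamma=\sum P_l(F)\gamma_l$. Then $\gamma$ is not a torsion element of $D^1(X)$, and $\langle v,\gamma|_Y\rangle=0$ on the generic surface for all $v\in V_0$.

Since $H^2(Y,\mu_p)$ is finite, Lemma \ref{dual}(b) shows that $D^1(Y)$ has finite dimension over $\Kb$. After replacing $\gamma$ by $F^a\gamma$ with $a$ large, $\gamma|_Y$ lies in $D^1(Y)^{F=1}\otimes_{\mathbb F_p}\Kb$. By Lemma \ref{dual}(a) and the self-duality of $H^2(Y,\mu_p)$, this space is $H^2(Y,\mu_p)\otimes\Kb$. Thus $\gamma|_Y\in V_0^\perp\otimes\Kb$, where $V_0^\perp\subset H^2(Y,\mu_p)$ is the annihilator of $V_0$.

By the definition of $V_0$, an element of $V_0^\perp$ maps into the subgroup $H^2(X,\mu_{p^\infty})[p]$ of $H^2(Y,\mu_{p^\infty})$. Since $H^1(X,\mu_{p^\infty})=H^1(Y,\mu_{p^\infty})$, it comes from $H^2(X,\mu_p)$. So $\gamma|_Y=\gamma'|_Y$ for some $\gamma'\in H^2(X,\mu_p)\otimes\Kb$.

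The class $\gamma-\gamma'$ is admissible, so $\gamma=\gamma'$ in $D^1(X_{\Kb})$ by Proposition \ref{nori}. But then the classes $F^j\gamma$ span a finite-dimensional space, a contradiction.
\end{proof}

\begin{proposition}\label{unip}
The group $A$ contains $\mathbf U$.
\end{proposition}
\begin{proof}
Choose $v_1,\dots,v_n\in V_0$, with repetitions allowed, such that the image of
$$
T_1^n\to\mathbb G_a^s,\qquad(t_j)\mapsto\sum_j\varphi_{v_j}(t_j)
$$
has the largest possible dimension. The closure of the image is then a coset of a closed subgroup, and every $\varphi_v$ is constant modulo this subgroup. By Lemma \ref{move}, the map is dominant.

If each $t_j$ is good for $v_j$, then the sum lies in $\ev(A)$. By Proposition \ref{good}, such tuples make up a proportion of $T_1^n(k')$ bounded away from zero, for all large extensions $k'$ of some finite field. Over a dense open subset of $\mathbb G_a^s$ the fibres have $O(|k'|^{n\dim T-s})$ points. So the index of $\ev(A)\cap k'^s$ in $k'^s$ is bounded independently of $k'$. Hence $\ev(A)$ has finite index in $k^s$, and $A+p\bH$ has finite index in $\bH$.

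Put $A_0=A\cap\mathbf U$. The module $A/A_0\subset\Lambda$ is finitely generated, so $(\bH/A_0)/p$ is finite. As $\Lambda[p]$ is finite, $(\mathbf U/A_0)/p$ is finite too. Since $\mathbf U$ has finite exponent, $\mathbf U/A_0$ is finite. Some power $\Phi$ of the Frobenius automorphism therefore acts trivially on it. But $\Phi-1$ is surjective on $\mathbf U$ by Lang's theorem. Thus $A_0=\mathbf U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is trivial for $d=2$. Let $d=3$. Blowing up a point leaves the Brauer group unchanged and increases $b_2$ by one, and every class is the push-forward of its pull-back. So we may assume that $b_2(X)$ is odd. Since $V\to\Lambda$ is surjective, Proposition \ref{good} shows that $A$ maps onto the Tate classes of $\Lambda$. By Proposition \ref{unip}, $A$ then contains every Tate class of $\bH$.

Now let $d\geq 4$, and let $X'\subset X$ be a smooth divisor as in Lemma \ref{lef}. Then $H^2(X',\mu_p)=H^2(X,\mu_p)$ is finite. Over any finite field of definition $k'$, restriction is injective on $H^3(-,\mu_{p^n})$. By duality and passage to the limit, the Gysin map
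$$
H^{2d-4}(X'_{k'},\Z_p(d-2))\to H^{2d-2}(X_{k'},\Z_p(d-1))
$$
is surjective. By the Hochschild--Serre sequence, the Tate classes are exactly the classes which come from these groups for some $k'$. The first assertion follows by induction on $d$.

Finally, (T) implies that the Brauer group of a smooth projective surface over a finite field is finite, including its $p$-part \cite{Mi1}, \cite{Mi3}. By the Kummer sequence, every Tate class in $H^2(Y,\Z_p(1))$ then comes from ${\rm Pic}(Y)\otimes\Z_p$. This gives the second assertion.
\end{proof}

\begin{corollary}\label{perfect}
Assume {\rm(T)}. Suppose that $\Br(X)[p]$ is finite and that $\NS(X)$ has rank $b_2(X)$. Then every homomorphism $\NS(X)\to\Z$ is given by intersection with a one-cycle.
\end{corollary}
\begin{proof}
It suffices to show that $CH_1(X)\otimes\Z_\ell\to\Hom(\NS(X),\Z_\ell)$ is surjective for every prime $\ell$. The group $\NS(X)\otimes\Q_\ell/\Z_\ell$ injects into $H^2(X,\mu_{\ell^\infty})$. By duality, $H^{2d-2}(X,\Z_\ell(d-1))$ maps onto $\Hom(\NS(X),\Z_\ell)$. By the assumption on the rank, an open subgroup of the Galois group acts trivially on the dual of $H^2(X,\mu_{\ell^\infty})$. So the Tate classes already map onto $\Hom(\NS(X),\Z_\ell)$; for $\ell=p$ this uses Lang's theorem for the unipotent subgroup. Now apply Schoen's theorem if $\ell\neq p$ and Theorem \ref{main} if $\ell=p$.
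\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A smooth complete intersection of dimension $\geq 3$ has no nonzero $1$-forms or $2$-forms. It has $b_1=0$ and $b_2=1$, and its Picard group is generated by $\cO(1)$. So in both (a) and (b) we have $H^0(X,\Omega^2)=0$. By \eqref{Qn} and Lemma \ref{dual}(a), $\Br(X)[p]$ is finite. Assertion (a) is now a special case of Corollary \ref{perfect}.

In (b), the Leray spectral sequence over an affine open subset of $B$ shows that $H^2(X,\Q_\ell(1))$ is spanned by a hyperplane class and the components of fibres. By Corollary \ref{perfect}, it suffices to show that the class $E$ of a fibre is primitive in $\NS(X)$ modulo torsion. Suppose that $E$ is numerically equivalent to $nE'$. Then $E'$ is trivial on the generic fibre, so we may assume that it is vertical. It has degree zero on every curve in a fibre. By Zariski's lemma, it is a rational combination of full fibres. The coefficients are integers by the assumption on the multiplicities. Hence $n=\pm1$.
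\end{proof}

\end{document}
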